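\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\tilde{w}}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}
\DeclareMathOperator{\price}{\mathtt{price}}
\DeclareMathOperator{\cost}{\mathtt{cost}}
\DeclareMathOperator{\buy}{\mathtt{buy}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\fin}{end}

\title{Polylogarithmic-Time Automated Market Makers for All Combinatorial Securities of Bounded VC Dimension}
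\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automated market maker for a combinatorial prediction market has to quote consistent prices for a large family of events. The best general method, the partition-tree scheme of Hossain, Wang and Yu, spends time polynomial in the number $n$ of outcomes on each trade. There is evidence that exact pricing needs this much time even for rectangles in the plane.

We show that an arbitrarily small fee removes this obstacle on \emph{every} set system of bounded VC dimension. With a fee of $O(\eps)$ per share and total volume at most $V$, we run the logarithmic market scoring rule (LMSR) deterministically in worst-case time $\poly(\log(nV)/\eps)$ per operation, after polynomial preprocessing. The market admits no arbitrage and keeps the liquidity and the loss bound of the exact LMSR. Every run of trades is charged its exact cost, starting from the current state, plus at most $5\eps$ per share. For boxes the preprocessing is nearly linear, and for boxes or halfspaces on a grid none is needed. The same algorithm handles power scoring rules, the constant product market maker, and options on baskets.

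The proof has two parts. We keep the market state a combination of polylogarithmically many securities, without ever letting it jump. We then recover the whole Venn diagram of these securities from the sizes of their constant-wise intersections. We also give converses. Among classes closed under taking subsystems, bounded VC dimension is necessary unless partial match queries escape the curse of dimensionality. The fee cannot in general be dropped, or made proportional to the payment, unless clique detection is fixed-parameter tractable.
\end{abstract}

\section{Introduction}
A prediction market sells securities that pay one dollar if an event occurs, so that its prices can be read as probabilities. In a combinatorial market the events come from a large family. A trader may bet that several stocks all close in given ranges, or that a portfolio ends above a threshold. Since any one event attracts few traders, they trade with an \emph{automated market maker} (AMM), most often Hanson's \emph{logarithmic market scoring rule} (LMSR)~\cite{Hanson}. LMSR allows no arbitrage and has bounded loss. Its prices, however, are sums over all $n$ outcomes, and computing them is \#P-hard in general~\cite{CFLPW}.

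Dud\'ik, Wang, Pennock and Rothschild~\cite{DWPR} implemented LMSR in logarithmic time for intervals on a line and asked about higher dimensions. Hossain, Wang and Yu~\cite{HWY} treated arbitrary set systems through range queries and range updates. Their partition trees take time about $n^{1-1/d}$, where $d$ is the dual shattering dimension, and this is sublinear whenever the VC dimension is bounded. They also showed that subpolynomial time for rectangles would give nearly quadratic matrix multiplication. Beyond the line, then, the general bound is still exponential in the number of bits that describe an outcome. They close by asking whether approximation can give faster market makers, and how the scoring rule affects the complexity.

We answer the first question with an exponential speedup, and find that in this setting the scoring rule hardly matters. Much depends on what is approximated. Charging approximately the right amounts remains hard (Proposition~\ref{prop:clique}). We approximate the \emph{trades} instead, as in backward error analysis. Our market maker quotes exact prices at a working state. Each trade moves this state by the traded payoff, plus a perturbation of at most $\eps$ per share at every outcome. A flat fee of $O(\eps)$ per share pays for the perturbation. We call this an \emph{$\eps$-market} (Definition~\ref{def:market}). The fee amounts to a bid--ask spread, which any exchange with a tick size already has.

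\subsection{Our contribution}
Table~\ref{tab:results} compares our bounds with the exact ones. Throughout, $V$ bounds the total number of shares traded.

\paragraph{Prediction markets using LMSR.}
Section~\ref{sec:lmsr} contains three main results.
\begin{enumerate}
\item Every set system of bounded VC dimension has a deterministic $\eps$-market with polynomial preprocessing and worst-case time $\poly(\log(nV)/\eps)$ per operation (Theorem~\ref{thm:main} and Corollary~\ref{cor:vc}). No geometry is assumed.
\item For boxes and halfspaces in any fixed dimension the preprocessing is smaller, and on a grid it disappears (Corollary~\ref{cor:geom}). To our knowledge these are the first polylogarithmic-time market makers for such securities, in dimension two or more, that combine fixed liquidity, bounded loss, no arbitrage and an arbitrarily small spread.
\item Bounded VC dimension is the right boundary for hereditary classes (Proposition~\ref{prop:converse}). Also, the exponent must grow with the dimension, and the fee must be charged per share (Proposition~\ref{prop:clique}). These three statements are conditional.
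\end{enumerate}

\begin{table}[t]
\centering
\caption{Time per LMSR operation. Here $L=\log(nV)$, and the exponents depend only on the dimension $k$ or the VC dimension. The last column refers to the $\eps$-market.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Set system & Exact~\cite{HWY} & $\eps$-market & Preprocessing\\
\midrule
Boxes or halfspaces on a grid in $\R^k$ & $O(n^{1-1/k})$ & $\poly(L/\eps)$ & none\\
Boxes on $n$ points in $\R^k$ & $O(n^{1-1/k})$ & $\poly(L/\eps)$ & $O(n\log^k n)$\\
Halfspaces on $n$ points in $\R^k$ & $O(n^{1-1/k})$ & $\poly(L/\eps)$ & $\poly(n)$\\
Bounded VC dimension & $n^{1-\Omega(1)}$ & $\poly(L/\eps)$ & $\poly(n)$\\
\bottomrule
\end{tabular}
\end{table}

Two difficulties have to be overcome. First, a long history of trades can be replaced by a short sample, but the error is proportional to the length of the history. Making the replacement at once would let prices jump and create arbitrage. We blend in each replacement over as much future volume as it summarizes (Section~\ref{sec:merge}). Second, pricing even a short list of securities requires the exact sizes of the cells of their Venn diagram. Sampling outcomes does not suffice, because a cell with a single outcome can carry almost all of the price. We show that bounded VC dimension lets us compute all the cells from a table of polynomial size (Section~\ref{sec:venn}).

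\paragraph{Other scoring rules and securities.}
Our data structure never looks at the cost function, so it serves every symmetric one. Section~\ref{sec:beyond} applies it to all power scoring rules with a fixed rational exponent $\gamma>1$; the exponents $2$ and $3/2$ are studied in~\cite{HWY}. We also treat bounded real-valued securities, such as capped calls on baskets of stocks.

\paragraph{Decentralized finance.}
Section~\ref{sec:defi} gives an $\eps$-market for the constant product market maker. For that rule no partition-tree algorithm was found in~\cite{HWY}.

\paragraph{What we do not obtain.}
We do not speed up the exact LMSR. A flat fee weighs heavily on securities whose price is below $\eps$. Our exponents are not optimized, and we make no claim of practicality.

\subsection{Related work}
\paragraph{Designing combinatorial prediction markets.}
Abernethy, Chen and Vaughan~\cite{ACV} derive cost-function market makers from axioms. Earlier ways around hardness include tolerating some arbitrage~\cite{DLP} and giving up worst-case running time~\cite{KDLB}. Fees and growing liquidity have been studied for economic reasons~\cite{OPRS,AFLV}. The closest precedent for our model is the private prediction market of Frongillo and Waggoner~\cite{FW}. There a noise trader perturbs the state to protect privacy, and a transaction fee covers the resulting loss. We borrow this accounting, but choose the perturbation so as to save computation.

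\paragraph{Range query and range update.}
Lau and Ritossa~\cite{LR} give $k$-d tree algorithms and conditional lower bounds for range updates on boxes. Csik\'os and Mustafa~\cite{CM} give a new construction of low-crossing spanning paths and apply it to the markets of~\cite{HWY}. These methods are exact and take time polynomial in $n$ or in the number of operations. Additive approximation for the static problem of finding a best halfspace has exponent linear in the dimension, with conditional lower bounds to match~\cite{MOP}. Several hypotheses of fine-grained complexity were refuted this year~\cite{AV,Fischer}. Our converses therefore use only coarse assumptions, which involve no particular exponent.

\paragraph{Sampling and inclusion--exclusion.}
Section~\ref{sec:merge} builds on the merge-and-reduce construction of $\eps$-approximations~\cite{Mat,BCEG} and on Spencer's greedy choice of signs~\cite{Spencer}. What we add is the blending, which bounds the error on every single step. Section~\ref{sec:venn} builds on the linear-algebra proof of the Sauer--Shelah lemma~\cite{FP,Smo} and on the M\"oller--Buchberger method for finding a monomial basis~\cite{MB}. Kahn, Linial and Samorodnitsky~\cite{KLS} determine the size of a union in an arbitrary set system from intersections of logarithmic order. In our setting constant order suffices, and the reconstruction is efficient.

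\section{Preliminaries}
\subsection{AMMs for prediction markets}
Let $\X$ be a set of $n$ outcomes and let $\F\subseteq 2^{\X}$. One share of the security $E\in\F$ has payoff vector $\one_E\in\R^{\X}$. A trade $(E,s)$ buys $s$ shares, and a negative $s$ is a sale. We measure shares in the smallest tradable unit, so $s$ is an integer. The \emph{volume} of a list of trades is $\sum|s|$, and its \emph{net payoff} is $\sum s\one_E$. We are given a bound $V\ge2$ on the total volume, and quotes are requested only for $|s|\le V$.

A \emph{cost function} is a convex differentiable map $C:\R^{\X}\to\R$ whose gradient is always a probability vector. Consequently
\begin{equation}\label{eq:na}
\min_x r_x\;\le\; C(w+r)-C(w)\;\le\;\max_x r_x\qquad\text{for all }w,r\in\R^{\X}.
\end{equation}
At state $w$, the exact market quotes
\[
\price_C(E;w)=\sum_{x\in E}\frac{\partial C}{\partial w_x}(w),\qquad
\cost_C(E,s;w)=C(w+s\one_E)-C(w).
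\]
It starts at $w=0$, and its \emph{worst-case loss} is $B=\sup_w[\max_xw_x-C(w)+C(0)]$. LMSR with liquidity $b>0$ has $C(w)=b\ln\sum_xe^{w_x/b}$ and $B=b\ln n$.

We call $C$ \emph{symmetric} if it is invariant under permutations of the outcomes. A \emph{histogram} of $w$ is a list of pairs (value, multiplicity) that accounts for all coordinates; a value may be listed more than once. For symmetric $C$, a histogram determines $C(w)$ and the partial derivative at a coordinate with any given value.

We work on a word RAM. Securities and parameters such as $b$ are described by $O(\log(nV))$ bits. Prices are real numbers, and are output to any requested number of bits at an extra cost polynomial in that number.

\subsection{Markets with a small fee}
Let $0<\eps\le1/2$, with $1/\eps$ an integer.

\begin{definition}\label{def:market}
An \emph{$\eps$-market for $C$} holds a \emph{working state} $\tw\in\R^{\X}$, initially $0$, and supports the following operations for $E\in\F$.
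\begin{itemize}
\item $\price(E)$ returns $\price_C(E;\tw)$.
\item $\cost(E,s)$ returns $\cost_C(E,s;\tw)$ plus a fee between $2\eps|s|$ and $3\eps|s|$.
\item $\buy(E,s)$ charges $\cost(E,s)$ and replaces $\tw$ by $\tw+s\one_E+h$, for some vector $h$ with $\norm{h}\le\eps|s|$.
\end{itemize}
\end{definition}

The posted prices always come from a single probability distribution. The other economic guarantees hold however the perturbations $h$ are chosen, even if traders can predict them.

\begin{proposition}\label{prop:econ}
Consider any run of consecutive trades in an $\eps$-market. Suppose it starts at working state $\tw$ and has net payoff $r$ and volume $U$. Then its total charge $R$ satisfies
\begin{equation}\label{eq:run}
C(\tw+r)-C(\tw)\;\le\;R\;\le\;C(\tw+r)-C(\tw)+5\eps U.
\end{equation}
In particular:
\begin{enumerate}
\item There is no arbitrage: $R\ge\min_xr_x$.
\item The market maker never loses more than $B$.
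\item A round trip, meaning a run with $r=0$, costs between $0$ and $5\eps$ per share.
\item For LMSR, every price after the run is within a factor $e^{2\eps U/b}$ of the exact price at $\tw+r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the states be $\tw_0=\tw$ and $\tw_t=\tw_{t-1}+r_t+h_t$ for $t=1,\dots,T$, where $r_t$ is the payoff of trade $t$. Without fees, the charges add up to
\[
\sum_t\bigl[C(\tw_{t-1}+r_t)-C(\tw_{t-1})\bigr]
=C(\tw_T)-C(\tw_0)-\sum_t\bigl[C(\tw_t)-C(\tw_t-h_t)\bigr].
\]
By~\eqref{eq:na}, the last sum has absolute value at most $\eps U$. Since $\norm{\tw_T-\tw-r}\le\eps U$, we also have $|C(\tw_T)-C(\tw+r)|\le\eps U$. The fees total between $2\eps U$ and $3\eps U$, which gives~\eqref{eq:run}.

Items 1 and 3 follow from~\eqref{eq:na} and~\eqref{eq:run}. Item 2 is~\eqref{eq:run} applied to the whole history. For item 4, the numerator and the denominator of an LMSR price each change by a factor of at most $e^{\eps U/b}$.
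\end{proof}

\begin{remark}
An $\eps$-market still aggregates information. Suppose traders share a belief $p$ and trade only for an expected profit of at least $\eps$ per share. By item 2, they trade at most $B/\eps$ shares. For LMSR, $\cost_C(E,\pm1;\tw)\le\pm\price(E)+1/(8b)$. So once no such one-share trade remains, every price is within $4\eps+1/(8b)$ of $p(E)$.
\end{remark}

\subsection{Complexity of set systems}
Given a list $E_1,\dots,E_m\in\F$, the \emph{pattern} of an outcome $x$ is $(\one_{E_1}(x),\dots,\one_{E_m}(x))$. An \emph{atom} is a nonempty class of outcomes with the same pattern. The \emph{Venn diagram} of the list consists of the patterns that occur, each with the size of its atom.

The \emph{dual shatter function} $\pi^*(m)$ is the largest number of atoms of a list of length $m$. The \emph{dual VC dimension} $d^*$ is the largest $m$ with $\pi^*(m)=2^m$. The \emph{VC dimension} $D$ is the size of the largest $Y\subseteq\X$ all of whose subsets have the form $E\cap Y$ with $E\in\F$. We use the standard bounds~\cite{Sauer,Assouad}
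\begin{equation}\label{eq:vc}
|\F|\le(n+1)^D,\qquad d^*<2^{D+1},\qquad \pi^*(m)\le(m+1)^{d^*}.
\end{equation}
Conversely, a bound $\pi^*(m)\le cm^d$ bounds $d^*$ in terms of $c$ and $d$.

\begin{definition}
An \emph{intersection oracle} takes at most $d^*+1$ securities and returns the number of outcomes that lie in all of them.
\end{definition}

The oracle is static. It does not depend on the trades.

\section{Algorithmic and hardness results for LMSR}\label{sec:lmsr}
We state the main theorem for all symmetric cost functions, since the proof is the same.

\begin{theorem}\label{thm:main}
Fix constants $c,d\ge1$. Let $(\X,\F)$ have an intersection oracle and satisfy $\pi^*(m)\le cm^d$ for all $m\ge1$. For every symmetric cost function $C$ and all $\eps$ and $V$, there is a deterministic $\eps$-market for $C$ in which each operation takes
\[
(\log V/\eps)^{O(d)}\,(\log n)^{O(1)}
\]
time and oracle calls in the worst case. In addition, it makes $O(1)$ evaluations of $C$ or $\nabla C$ on histograms with $(\log V/\eps)^{O(d)}$ entries. For LMSR these evaluations fit within the same time bound. Between operations the market stores $O(\eps^{-2}\log^3V\,\log(\log V/\eps))$ securities.
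\end{theorem}

The number of outcomes enters only through the length of the integers involved. Sections~\ref{sec:venn} and~\ref{sec:merge} prove the theorem, Section~\ref{sec:apps} supplies the oracles, and Section~\ref{sec:hard} gives the converses.

\subsection{Venn diagrams from small intersections}\label{sec:venn}
Inclusion--exclusion expresses an atom of $m$ sets through intersections of up to $m$ sets, far too many to tabulate. We show that intersections of $d^*+1$ sets are enough. For $S\subseteq\{1,\dots,m\}$, write $z^S=\prod_{i\in S}z_i$. The first lemma is classical~\cite{FP,Smo}.

\begin{lemma}\label{lem:degree}
Let $P\subseteq\{0,1\}^m$ be the set of patterns of a list of $m$ securities. Every function $P\to\Q$ is a linear combination of the monomials $z^S$ with $|S|\le d^*$.
\end{lemma}

\begin{proof}
All the monomials $z^S$ together span the functions on $P$. If $|S|>d^*$, some $\tau\in\{0,1\}^S$ is not the restriction of any pattern. Then $\prod_{i\in S}(z_i+\tau_i-1)$ vanishes on $P$. Expanding this product expresses $z^S$ on $P$ through monomials of smaller degree. Induction on $|S|$ finishes the proof.
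\end{proof}

The coefficients in Lemma~\ref{lem:degree} depend on $P$, which we do not know in advance. We therefore discover $P$ one security at a time.

\begin{lemma}\label{lem:venn}
The Venn diagram of any $m$ securities can be computed deterministically in time $\poly(m,\pi^*(m),\log n)$, with at most $m\,\pi^*(m)$ calls to the intersection oracle.
\end{lemma}

\begin{proof}
After $j$ steps we know the set $P_j$ of patterns of $E_1,\dots,E_j$, and the size $n_z$ of the atom of each $z\in P_j$. We also know a family $\cS_j$ of subsets of $\{1,\dots,j\}$ with two properties:
\begin{enumerate}
\item[(i)] The monomials $z^S$ with $S\in\cS_j$ form a basis of the functions on $P_j$.
\item[(ii)] For every $t$, those with $|S|\le t$ span the restrictions to $P_j$ of all polynomials of degree at most $t$.
\end{enumerate}
By Lemma~\ref{lem:degree}, these properties force $|S|\le d^*$ for all $S\in\cS_j$. At the start there is one atom, of size $n$, and $\cS_0=\{\emptyset\}$.

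To add $E_{j+1}$, let $y_z$ be the number of outcomes of $E_{j+1}$ with pattern $z\in P_j$. For every $S\in\cS_j$,
\[
\sum_{z\in P_j}z^S\,y_z=\Bigl|E_{j+1}\cap\bigcap_{i\in S}E_i\Bigr|.
\]
The oracle supplies the right-hand sides. By (i) the system is square and nonsingular, so we can solve for $y$. The pattern $(z,1)$ then has $y_z$ outcomes and $(z,0)$ has $n_z-y_z$. Discarding the empty ones gives $P_{j+1}$.

To find $\cS_{j+1}$, take as candidates the sets $S$ and $S\cup\{j+1\}$ for $S\in\cS_j$. On the cube, a polynomial of degree at most $t$ can be written as $p+z_{j+1}p'$. Here $p$ and $p'$ involve only the first $j$ variables and have degrees at most $t$ and $t-1$. Since $P_{j+1}$ projects into $P_j$, property (ii) shows that the candidates of size at most $t$ span all such polynomials on $P_{j+1}$. Scan the candidates by increasing size. Keep one whenever its monomial is linearly independent, on $P_{j+1}$, of those kept before. The resulting family satisfies (i) and (ii).

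Each step makes $|P_j|\le\pi^*(m)$ oracle calls. The rest is Gaussian elimination on $0/1$ matrices with at most $2\pi^*(m)$ rows and columns, with right-hand sides at most $n$. This takes polynomial time.
\end{proof}

\subsection{Gradual merging scheme}\label{sec:merge}
We now construct a working state that is always a combination of few securities. A \emph{signed security} is a vector $\pm\one_E$ with $E\in\F$. We view a trade $(E,s)$ as $|s|$ consecutive copies of $\operatorname{sign}(s)\one_E$. The history thus becomes a sequence of \emph{units} $g_1,g_2,\dots$ of length at most $V$. The algorithm will not expand a large trade explicitly.

Set
\[
H=\lceil\log_2V\rceil,\qquad \theta=\frac{\eps}{4H},
\]
and choose an integer $K=O(\theta^{-2}\log(1/\theta))$ such that $4\theta^2K\ge\ln(2\pi^*(2K))$. This is possible because $\pi^*(m)\le cm^d$. The next lemma is a standard discrepancy bound, and its proof is in Appendix~\ref{app:lmsr}.

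\begin{lemma}\label{lem:halve}
Given signed securities $a_1,\dots,a_K$ and $a_1',\dots,a_K'$, we can deterministically find signs $\chi_1,\dots,\chi_K\in\{\pm1\}$ with
\[
\Bigl\lVert\sum_{i=1}^K\chi_i(a_i-a_i')\Bigr\rVert_\infty\le8\theta K.
\]
This takes $\poly(K,\pi^*(2K),\log n)$ time and oracle calls.
\end{lemma}

\subsubsection{Blocks, summaries and corrections}
A \emph{block of level $j\ge0$} is a set of positions $I=\{qK2^j+1,\dots,(q+1)K2^j\}$ with $q\ge0$ an integer. Its last position is $\fin(I)$, and it is \emph{complete at time $v$} if $\fin(I)\le v$. Only blocks of level at most $H$ ever become complete. A block of level $j\ge1$ is the union of two \emph{children} of level $j-1$.

Each complete block $I$ of level $j$ has a \emph{summary}, which is a list of $K$ signed securities. Let $f_I$ be $2^j$ times the sum of this list. At level $0$ the summary is the list of units in $I$. At level $j\ge1$, let $(a_i)$ and $(a_i')$ be the summaries of the children $I'$ and $I''$. Apply Lemma~\ref{lem:halve}, and keep $a_i$ if $\chi_i=1$ and $a_i'$ otherwise. The \emph{correction} of $I$ is
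\[
e_I=f_I-f_{I'}-f_{I''}=2^{j-1}\sum_i\chi_i(a_i-a_i').
\]
Since $|I|=K2^j$, the lemma gives
\begin{equation}\label{eq:corr}
\norm{e_I}\le2^{j-1}\cdot8\theta K=\eps|I|/H.
\end{equation}

Ordinary merge-and-reduce would add $e_I$ to the state as soon as $I$ is complete. We spread it evenly over the next $|I|$ units. Define the working state at time $v$ by
\begin{equation}\label{eq:state}
\tw_v=\sum_{u\le v}g_u+\sum_{I\text{ of level}\ge1}\lambda_I(v)\,e_I,
\qquad
\lambda_I(v)=\min\Bigl\{1,\max\Bigl\{0,\frac{v-\fin(I)}{|I|}\Bigr\}\Bigr\}.
\end{equation}
Incomplete blocks have coefficient zero, so $\tw_v$ depends only on the first $v$ units.

\begin{lemma}\label{lem:drift}
For every $v<V$ we have $\norm{\tw_{v+1}-\tw_v-g_{v+1}}\le\eps$.
\end{lemma}

\begin{proof}
The coefficient $\lambda_I$ changes between times $v$ and $v+1$ only if $\fin(I)\le v<\fin(I)+|I|$. At each of the levels $1,\dots,H$, at most one block satisfies this condition. Its coefficient changes by $1/|I|$, so by~\eqref{eq:corr} it contributes at most $\eps/H$.
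\end{proof}

\subsubsection{Storing and updating the state}
At time $v$, let $I_j$ be the last complete block of level $j$, if there is one. The \emph{tail} is the list of units after position $K\lfloor v/K\rfloor$. We store $v$, the tail, and the summary of each $I_j$. For $j\ge1$ we also store the correction of $I_j$, as a weighted list of $2K$ signed securities. Altogether this is at most $K+(H+1)K+2HK\le5HK$ securities.

\begin{lemma}\label{lem:sparse}
The state $\tw_v$ is an explicit linear combination of the stored securities, with coefficients that are multiples of $1/(2K)$.
\end{lemma}

\begin{proof}
Induction on the level gives, for every complete block $I$,
\[
f_I=\sum_{u\in I}g_u+\sum_{J\subseteq I,\ J\text{ of level}\ge1}e_J.
\]
Call a complete block a \emph{root} if its parent is incomplete. The roots partition the positions before the tail, and every complete block lies in exactly one root. A root is a left child whose sibling is incomplete, so it is one of the $I_j$.

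Every complete block $J$ of level at least $1$ has $\lambda_J(v)=1$, unless it is one of the $I_j$. Substituting into~\eqref{eq:state} gives
\[
\tw_v=\sum_{I\text{ a root}}f_I+\sum_{u\text{ in the tail}}g_u-\sum_{j\ge1}\bigl(1-\lambda_{I_j}(v)\bigr)e_{I_j}.
\]
All these terms are stored. Finally, $\lambda_{I_j}(v)$ is a multiple of $1/(K2^j)$, and $e_{I_j}$ carries a factor $2^{j-1}$.
\end{proof}

\begin{lemma}\label{lem:update}
After a trade of any size, the stored data can be updated with at most $H$ applications of Lemma~\ref{lem:halve} and $\poly(HK)$ further time.
\end{lemma}

\begin{proof}
Let the trade occupy positions $v+1,\dots,v'$, all equal to the signed security $g$. A block that is complete at time $v'$ is of one of three kinds.
\begin{itemize}
\item It is \emph{old} if it was already complete at time $v$.
\item It is \emph{new} if it starts after position $v$. By induction on the level, its summary is $K$ copies of $g$ and its correction is zero.
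\item It is \emph{straddling} if it contains both $v$ and $v+1$. Each level has at most one such block.
\end{itemize}
We compute the complete straddling blocks from the bottom up. At level $0$, such a block consists of the previous tail followed by copies of $g$. At a higher level, each child is new, straddling or old. An old child is a left child whose sibling contains $v+1$. It was therefore the last complete block of its level at time $v$, and its summary is stored. Hence both summaries are available, and one application of Lemma~\ref{lem:halve} handles the block.

Now consider the last complete block of any level at time $v'$. If it is old, it was also the last one at time $v$ and is stored. Otherwise it is new or straddling, and we have its summary and correction. The new tail consists of copies of $g$, preceded by the previous tail if no block was completed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
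We use~\eqref{eq:state} as the working state. Summing Lemma~\ref{lem:drift} over the units of a trade gives $\norm{h}\le\eps|s|$, as Definition~\ref{def:market} requires. Lemma~\ref{lem:update} maintains the state. The number of stored securities is at most $M=5HK=O(\eps^{-2}H^3\log(H/\eps))$.

To answer a query about $E$, apply Lemma~\ref{lem:venn} to the stored securities together with $E$. There are at most $\pi^*(M+1)=(H/\eps)^{O(d)}$ atoms. By Lemma~\ref{lem:sparse}, both $\tw$ and $\one_E$ are constant on each atom, and we can compute their values there. The values of $\tw$ have absolute value at most $2V$ and denominator dividing $2K$.

We thus obtain histograms of $\tw$ and $\tw+s\one_E$, and we know which entries lie in $E$. One evaluation of $\nabla C$ gives $\price(E)$. For $s\ne0$, we evaluate $\cost_C(E,s;\tw)$ with additive error at most $\eps/2$ and add $\frac52\eps|s|$. Since $|s|\ge1$, the resulting fee lies between $2\eps|s|$ and $3\eps|s|$.

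All steps other than the evaluations take $\poly(M,\pi^*(M+1),\log n)$ time and oracle calls. For LMSR, a histogram with values $\zeta_i$, multiplicities $n_i$ and largest value $\zeta$ gives
\[
C=\zeta+b\ln\sum_in_ie^{(\zeta_i-\zeta)/b}.
\]
The sum lies between $1$ and $n$, so it can be evaluated to the required precision in polynomial time. A price is a ratio of two such sums, and factoring out the largest exponential in each gives it to any relative precision.
\end{proof}

\subsection{Applications of the scheme}\label{sec:apps}
It remains to implement the oracle. For an abstract set system, a table is enough.

\begin{corollary}\label{cor:vc}
Fix $D$. Let $(\X,\F)$ have VC dimension at most $D$ and be given by its incidence matrix. After $\poly(n)$ preprocessing, it has a deterministic $\eps$-market for LMSR with worst-case time $\poly(\log(nV)/\eps)$ per operation.
\end{corollary}

\begin{proof}
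By~\eqref{eq:vc}, there are $n^{O(1)}$ tuples of at most $2^{D+1}$ securities. Tabulate the sizes of their intersections, and apply Theorem~\ref{thm:main} with $d=2^{D+1}$ and $c=2^d$.
\end{proof}

\begin{corollary}\label{cor:geom}
Fix $k$. The time bound of Corollary~\ref{cor:vc} holds in each of the following cases:
\begin{enumerate}
\item boxes on $n$ points in $\R^k$, after $O(n\log^kn)$ preprocessing;
\item halfspaces on $n$ points in $\R^k$, after $\poly(n)$ preprocessing;
\item boxes or halfspaces on the grid $\{1,\dots,N\}^k$, with no preprocessing.
\end{enumerate}
\end{corollary}

\begin{proof}
In all three cases $\pi^*(m)=O(m^k)$. An intersection of boxes is a box. A range tree counts its points in $O(\log^kn)$ time~\cite{BCKO}, and on a grid the count is a product of side lengths. The points in an intersection of a constant number of halfspaces can be counted in polylogarithmic time after polynomial preprocessing~\cite{CSW}. On a grid we use Barvinok's algorithm, which counts the integer points of a rational polytope of fixed dimension in time polynomial in its bit length~\cite{Barvinok}.
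\end{proof}

Other priors need no new argument. If the initial LMSR weights are positive integers $\mu(x)$, regard $x$ as $\mu(x)$ indistinguishable outcomes. The oracle then returns weighted counts, and $\log n$ becomes $\log\sum_x\mu(x)$.

When liquidity grows in proportion to volume, as it does in some designs~\cite{OPRS,AFLV}, we can also approximate the true prices. No fee is involved, and the error is relative even for very cheap securities.

\begin{corollary}\label{cor:forward}
Let $\alpha,\delta\in(0,1)$, and assume the hypotheses of Theorem~\ref{thm:main}. We can process trades and answer the following queries with $(\log V/(\alpha\delta))^{O(d)}(\log n)^{O(1)}$ time and oracle calls each. If the history so far has net payoff $w$ and volume $U$, then for any $E$ and any liquidity $b\ge\alpha U$ we return the LMSR price of $E$ at $w$ within a factor $e^{\delta}$.
\end{corollary}

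\begin{proof}
Take $\eps=1/\lceil4/(\alpha\delta)\rceil$. The working state does not depend on $b$, and $\norm{\tw-w}\le\eps U\le\delta b/4$. Prices at $\tw$ and at $w$ therefore differ by a factor of at most $e^{\delta/2}$. We evaluate the former within a factor $e^{\delta/2}$.
\end{proof}

\subsection{Hardness results for LMSR}\label{sec:hard}
In the \emph{subset query} problem we preprocess $n$ subsets of $\{1,\dots,k\}$. A query gives a set $Q$ and asks whether some stored set contains it. This is a form of partial match. The curse of dimensionality conjecture for this problem says that polynomial space and query time $\poly(k,\log n)$ cannot be achieved together; see~\cite{BOR}.

Call a class of set systems \emph{hereditary} if it is closed under deleting outcomes, deleting securities and renaming. The proofs of the next two propositions are in Appendix~\ref{app:lmsr}.

\begin{proposition}\label{prop:converse}
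Suppose a hereditary class of unbounded VC dimension has $\eps$-markets for LMSR with preprocessing time $\poly(n,|\F|,1/\eps,\log V)$ and time $\poly(\log(n|\F|V)/\eps)$ per operation. Then subset queries can be answered in time $\poly(k,\log n)$ after $\poly(n,k)$ preprocessing.
\end{proposition}

Together with Corollary~\ref{cor:vc}, this gives a dichotomy under the conjecture. A hereditary class has polylogarithmic-time $\eps$-markets if and only if its VC dimension is bounded.

The second result concerns the form of our guarantee. It adapts Chan's encoding of cliques by boxes~\cite{Chan}.

\begin{proposition}\label{prop:clique}
Consider LMSR with $b=1/\ln2$ for boxes on $k$-dimensional grids, without preprocessing. Suppose that one of the following holds.
\begin{enumerate}
\item For some constant $c_0$ and every $k$, there are $\eps$-markets with time $O_k((\log(nV)/\eps)^{c_0})$ per operation.
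\item For every $k$, there is a market maker with time $(\log(nV))^{O_k(1)}$ per operation whose revenue from any sequence of purchases is within a factor $2$ of the exact revenue.
\end{enumerate}
Then there is a constant $c_1$ such that, for every $k$, a $k$-clique in an $m$-vertex graph can be detected in time $O_k(m^{c_1})$.
\end{proposition}

The conclusion says that clique detection is (nonuniformly) fixed-parameter tractable, which is believed to be false. Item 2 covers both the approximation of costs without a fee and fees proportional to the amount paid.

\section{Beyond LMSR}\label{sec:beyond}
\subsection{Power scoring rule market maker}
For $\gamma>1$, the power scoring rule has the symmetric cost function
\[
C_\gamma(w)=\max_{p}\ \sum_xw_xp_x-b\sum_xp_x^\gamma,
\]
where $p$ ranges over the probability vectors on $\X$. For $\gamma=2$ this is the quadratic rule with prices kept nonnegative. Closed forms in terms of power sums, such as those used in~\cite{HWY}, apply while the nonnegativity constraints are slack. With a histogram at hand we need no closed form.

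\begin{corollary}\label{cor:power}
For every fixed rational $\gamma>1$, Corollaries~\ref{cor:vc} and~\ref{cor:geom} hold with $C_\gamma$ in place of LMSR.
\end{corollary}

The proof is a one-dimensional search, given in Appendix~\ref{app:beyond}.

\subsection{Options and other real-valued securities}
Let $\Psi$ be a family of payoff functions $\psi:\X\to[0,1]$. Let $\F_\Psi$ consist of their level sets $\{x:\psi(x)>t\}$ for $0\le t<1$, and assume that a level set can be named efficiently from $\psi$ and $t$. For a capped basket call $\psi(x)=\min\{1,\max\{0,\langle a,x\rangle-t_0\}\}$, the level sets are halfspaces.

\begin{corollary}\label{cor:options}
Suppose $(\X,\F_\Psi)$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $C$ is symmetric. Then the securities in $\Psi$ can be traded within the bounds of that theorem, with $O(1/\eps)$ evaluations of $C$ per trade or quote. Every run of trades satisfies~\eqref{eq:run} with $6\eps U$ in place of $5\eps U$.
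\end{corollary}

\begin{proof}
Put
\[
\bar\psi=\eps\sum_{i=0}^{1/\eps-1}\one_{\{\psi>i\eps\}},
\]
so that $\psi\le\bar\psi\le\psi+\eps$. Run Theorem~\ref{thm:main} with $\eps$ shares as the trading unit, which replaces $V$ by $V/\eps$. Execute an order for $s$ shares of $\psi$ as $1/\eps$ orders, each for $s\eps$ shares of one of these level sets. Their total volume is $|s|$ shares. If $s<0$, charge a further $\eps|s|$, which by~\eqref{eq:na} is the cost of the constant payoff $\eps|s|$. To quote a cost, do the same on a copy of the stored data.

In both cases the trader pays for a payoff between $s\psi$ and $s\psi+\eps|s|$. A run with net payoff $r$ is therefore charged for some $\bar r$ with $r\le\bar r\le r+\eps U$. Apply~\eqref{eq:run} to the orders on level sets, and then~\eqref{eq:na} to compare $\bar r$ with $r$.
\end{proof}

\section{AMMs for decentralized finance}\label{sec:defi}
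A \emph{constant product} pool holds $n$ assets, each with initial reserve $\rho>0$. It accepts a swap if the product of the reserves does not decrease. We consider swaps between a basket $\one_E$ with $E\in\F$ and the full basket $\one_\X$, which plays the role of cash. A swap between two baskets can be routed through the full basket. Fees are paid in the full basket too.

Such a pool is a cost-function market~\cite{FPW}. Define $C_\rho(w)$ as the unique $t>\max_xw_x-\rho$ with
\[
\prod_x(\rho+t-w_x)=\rho^n.
\]
The function $C_\rho$ is symmetric. It is convex because the geometric mean is concave. By implicit differentiation, its gradient is the probability vector proportional to the reciprocals of the reserves $\rho+t-w_x$. Moreover, $C_\rho(0)=0$ and the worst-case loss is at most $\rho$.

\begin{corollary}\label{cor:cfmm}
Corollaries~\ref{cor:vc} and~\ref{cor:geom} hold with $C_\rho$ in place of LMSR. The true reserves of the pool stay positive, and their product never falls below $\rho^n$.
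\end{corollary}

\begin{proof}
After trades with net payoff $w$ and total charge $R$, the true reserve of asset $x$ is $\rho+R-w_x$. By~\eqref{eq:run} we have $R\ge C_\rho(w)$, which gives the second claim.

For the first claim we evaluate $C_\rho$ on a histogram. Let $\Delta_x=\max_{x'}w_{x'}-w_x$, let $\Delta=\max_x\Delta_x$, and let $y$ be the smallest reserve. Then $y$ solves
\[
\sum_x\ln(y+\Delta_x)=n\ln\rho.
\]
As a function of $\ln y$, the left side has slope between $1$ and $n$. The root lies between $\ln\rho-n\ln(1+\Delta/\rho)$ and $\ln\rho$. Bisection on $\ln y$ therefore finds all the reserves within relative error $\delta$ in $O(\log(nV/\delta))$ steps, each a sum over the histogram. The reserves give both $C_\rho(w)=y+\max_xw_x-\rho$ and the prices.
\end{proof}

\section{Open problems and conclusion}
For exact market making, bounded VC dimension gives time slightly below linear in the number of outcomes. With a small fee it gives polylogarithmic time, for LMSR and the other common cost functions alike.

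Several questions remain. First, what is the best exponent of $1/\eps$ for boxes and for halfspaces? Our algorithm recomputes the Venn diagram at every operation, and maintaining it dynamically should save a good deal. Second, Proposition~\ref{prop:clique} rules out proportional fees only in sufficiently high dimension. Are they enough for rectangles in the plane? This would make bets on very unlikely events affordable. Third, is the dependence on $\log V$ necessary? Finally, our method needs a symmetric cost function, and we do not know how to extend it to the multi-resolution markets of~\cite{DWPR,HWY}.

\appendix
\section{Proofs in Section~\ref{sec:lmsr}}\label{app:lmsr}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Compute the atoms of the $2K$ securities by Lemma~\ref{lem:venn}. On each atom $A$, the vector $a_i-a_i'$ takes a constant value $\delta_i(A)\in[-2,2]$. Define
\[
\Phi_t=\sum_A\ \sum_{\sigma=\pm1}\ \prod_{i\le t}\bigl(1+\sigma\theta\chi_i\delta_i(A)\bigr).
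\]
Every factor is positive because $\theta\le1/4$. The average of $\Phi_{t+1}$ over the two choices of $\chi_{t+1}$ equals $\Phi_t$. Choosing the better sign at each step therefore gives
\[
\Phi_K\le\Phi_0\le2\pi^*(2K)\le e^{4\theta^2K}.
\]
Each individual product obeys the same bound. Take logarithms and use $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$. For every $A$ and $\sigma$ we get
\[
\sigma\theta\sum_i\chi_i\delta_i(A)-4\theta^2K\le4\theta^2K,
\]
which is the claim. The calculation is exact, with rationals of $O(K\log(1/\theta))$ bits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
A hereditary class of unbounded VC dimension contains every finite set system. Indeed, restrict some member to a shattered set of the right size and delete the unwanted securities.

Let the outcomes be the $n$ stored sets, and for $1\le i\le k$ let $E_i$ be the event that the outcome contains $i$. Preprocess an $\eps$-market for LMSR with
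\[
b=1,\qquad G=4(\lceil\ln n\rceil+1),\qquad V=Gk,\qquad \eps=\frac1{20k}.
\]
Given a query $Q$, buy $G$ shares of $E_i$ for each $i\in Q$. Let $w$ be the net payoff and $R$ the total charge. Since $C(w)-C(0)$ lies between $\max_xw_x-\ln n$ and $\max_xw_x$, and $5\eps V=G/4$, inequality~\eqref{eq:run} gives $|R-\max_xw_x|\le G/4$.

If some stored set contains $Q$, then $\max_xw_x=G|Q|$. Otherwise $\max_xw_x\le G|Q|-G$. Hence $R$ reveals the answer. Afterwards we undo all the memory writes made during the query, which at most doubles its time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Let $k\ge3$, and take a graph without loops on the vertex set $\{1,\dots,m\}$. Put
\[
\tau=\lceil\log_2m\rceil+k+1,\qquad \Lambda=(k^2-k-1)\tau,\qquad G=2k\tau.
\]
The outcomes are $\X=\{1,\dots,2^\Lambda\}^k$. For all $i<j$ and every ordered pair $(u,u')$ of adjacent vertices, buy $G$ shares of the box $\{x:x_i=u,\ x_j=u'\}$. There are at most $k^2m^2$ purchases, and we take $V=k^2m^2G$.

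Let $J(x)$ be the set of index pairs $i<j$ for which $x_i$ and $x_j$ are adjacent vertices. The net payoff is $w_x=G|J(x)|$. The exact revenue is $\log_2Z$, where $Z$ is the average of $2^{w_x}$ over $\X$.

If the graph has a $k$-clique, a single outcome contributes
\[
2^{G\binom k2-\Lambda k}=2^{\tau k}
\]
to $Z$. The exact revenue is then at least $\tau k\ge12$.

Suppose there is no $k$-clique. Fix a nonempty set $J$ of $t<\binom k2$ pairs, and let $\nu$ be the number of indices that it touches. At most a fraction $(m/2^\Lambda)^\nu$ of the outcomes have $J(x)=J$. Together they contribute at most $m^k2^{Gt-\Lambda\nu}$ to $Z$. If $\nu=k$, then $Gt-\Lambda\nu\le\tau k-G=-\tau k$. If $2\le\nu\le k-1$, then $2t\le\nu(k-2)$, and so
\[
Gt-\Lambda\nu\le\tau\nu\bigl(k(k-2)-(k^2-k-1)\bigr)=-\tau\nu(k-1)\le-\tau k.
\]
Outcomes with $J(x)=\emptyset$ contribute at most $1$. Summing over the at most $2^{k^2}$ sets $J$ gives
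\[
Z\le1+2^{k^2}m^k2^{-\tau k}\le1+2^{-k}.
\]
The exact revenue is then at most $1/4$.

A factor-$2$ approximation distinguishes the two cases. By~\eqref{eq:run}, so does an $\eps$-market with $\eps=1/(5V)$. We have $\log n=O_k(\log m)$ and $V=O_k(m^2\log m)$. The total time is therefore $O_k(m^{3c_0+2})$ under the first assumption and $O_k(m^3)$ under the second.
\end{proof}

\section{Proofs in Section~\ref{sec:beyond}}\label{app:beyond}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
By Theorem~\ref{thm:main}, it suffices to evaluate $C_\gamma$ and its gradient on a histogram, within additive error $\delta$. By the optimality conditions, the gradient is the maximizer
\[
p_x(\lambda)=\Bigl(\frac{\max\{0,w_x-\lambda\}}{b\gamma}\Bigr)^{1/(\gamma-1)},
\]
taken at the value $\lambda^*$ for which the coordinates sum to $1$. The sum is nonincreasing in $\lambda$, and $\lambda^*$ lies between $\max_xw_x-b\gamma$ and $\max_xw_x$.

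At $\lambda^*$ the largest coordinate is at least $1/n$. Throughout the interval above, as long as that coordinate is at least $1/(2n)$, its slope has magnitude at least $1/(2nb\gamma(\gamma-1))$. On this interval we therefore have
\[
\Bigl|\sum_xp_x(\lambda)-1\Bigr|\ \ge\ \min\Bigl\{\frac1{2n},\ \frac{|\lambda-\lambda^*|}{2nb\gamma(\gamma-1)}\Bigr\}.
\]
Each $p_x$ is H\"older continuous in $\lambda$ there, with exponent $\min\{1,1/(\gamma-1)\}$ and a constant polynomial in $nV$. Bisection with $O(\log(nV/\delta))$ bits of precision thus finds $p$, and hence $C_\gamma(w)$, to the required accuracy. Each step is a sum over the histogram.
\end{proof}

\end{document}
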